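# The fragile commons: an exact uniqueness criterion, probability weighting, and several resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hota, Garg and Sundaram proved that the fragile common-pool resource game has a unique pure Nash equilibrium. They assumed a convex failure probability, monotone concave returns, non-binding endowments and no probability weighting. We give a necessary and sufficient condition, on the failure probability and the weighting functions, for a unique equilibrium to exist for all populations and all concave returns. It relaxes all four assumptions. We verify it for standard weighting functions, and show that under the original assumptions weighting can destroy even existence. We also prove uniqueness in the multi-resource game, which settles a conjecture of Pelekis et al., and we determine the exact worst-case fragility under competition for decreasing returns.

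## 1. Model and previous results

Player $i\in\{1,\dots,n\}$ invests $x_i\in[0,e_i]$, where $e_i>0$. The resource fails with probability $p(X)$, where $X=\sum_i x_i$. The function $p:[0,\infty)\to[0,1]$ is continuous, equals $1$ on $[1,\infty)$, and is $C^2$ with $p'>0$ on $(0,1)$.

Under cumulative prospect theory [8], with the same exponent for gains and losses as in [1], the payoff of player $i$ is
$$x_i^{\alpha_i}f_i(X),\qquad f_i=R_iW_i-k_iV_i,\qquad W_i=w_i^+(1-p),\quad V_i=w_i^-(p).$$
Here $\alpha_i\in(0,1]$, $k_i\ge0$, and $f_i=-k_i$ on $[1,\infty)$. The weighting functions $w_i^\pm$ are increasing homeomorphisms of $[0,1]$ that are $C^2$ with positive derivative on $(0,1)$. The *return* $R_i$, written $\bar r_i$ in [1], is positive and continuous on $[0,1]$ and $C^2$ on $(0,1)$.

"Equilibrium" means pure Nash equilibrium. As in [1], a player who cannot obtain a positive payoff invests $0$.

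**Known results.**

* Hota, Garg and Sundaram [1] prove existence and uniqueness when $w_i^\pm$ is the identity, $e_i=1$, $p$ is convex, and each $R_i$ is concave and monotone. They leave probability weighting and bounded endowments open. Hota and Sundaram [2] add taxes but keep these restrictions.
* For several resources with decreasing concave effective returns, Pelekis et al. [3] prove that a generalized Nash equilibrium exists. When there are at least as many players as resources, they show that these equilibria form a Lebesgue null set. They conjecture that the set is finite.
* For $n$ identical players with equilibrium total $X_n$, the *fragility under competition* is $p(X_n)/p(X_1)$. Let $p$ be a polynomial of degree $\gamma$ with nonnegative coefficients. For increasing returns, [1] gives the tight bound $1+\gamma/\alpha$. For decreasing returns, the bounds in [1] place the worst case between $(1+1/\alpha)^\gamma$ and $(1+2/\alpha)^\gamma$.

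To my knowledge, these are the best results for this model.

**Related methods.** With constant returns, $\alpha_i=1$ and no weighting, the game is a Cournot oligopoly. There, uniqueness is known under monotone elasticity or generalized concavity of the common price function [4, 5, 6], and Quartieri [12] studies necessary and sufficient conditions. Lemma 7 below adapts the Selten–Szidarovszky technique and the elasticity condition from this literature. The exchange argument in Section 6 is due to Orda, Rom and Shimkin [7].

## 2. New results

### The criterion

Let $\mathcal R_1$ be the class of concave returns, and $\mathcal R_0$ the class of nonincreasing concave returns. The *test returns* of $\mathcal R_1$ are the functions $a+bX$ with $a>0$ and $b\ge0$. The test returns of $\mathcal R_0$ are the positive constants.

Fix $(p,w^+,w^-)$. Write $D=X\,d/dX$, and define on $(0,1)$
$$\eta=-\frac{DW}{W}>0,\qquad \Omega=\frac VW .$$
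Thus $\Omega$ is the perceived odds of failure, and $D\Omega>0$. Put
$$N_0=\frac14\left(\min\left\{0,\frac{D^2\Omega}{D\Omega}\right\}\right)^2 .$$
Put $N_1=+\infty$ at points where $\Omega''<0$ and $X\Omega'\le\Omega$. At all other points put
$$N_1=(1-m)(m+\sigma),\qquad m=\min\left\{\eta,\frac{1-\sigma}2\right\},\qquad
\sigma=\begin{cases}0,&\Omega''\ge0,\\[2pt] \dfrac{-X^2\Omega''}{X\Omega'-\Omega},&\Omega''<0.\end{cases}$$

For $\ell\in\{0,1\}$, **condition $(C_\ell)$** has two parts:

1. $D\eta\ge N_\ell$ on $(0,1)$.
2. There are no test return $R$ of $\mathcal R_\ell$, $k\ge0$ and $c>0$ such that $RW-kV=X^{-c}$ on a nonempty open interval.

Part 2 only excludes a degeneracy. It is automatic if the inequality in part 1 is strict (Lemma 8). It is also automatic if $W$ and $V$ are real-analytic on $(0,1)$, because $X^{-c}$ is unbounded near $0$.

**Theorem 1.** Let $\ell\in\{0,1\}$.

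(a) Suppose that, for every $i$, the triple $(p,w_i^+,w_i^-)$ satisfies $(C_\ell)$, that $R_i\in\mathcal R_\ell$, and that either $f_i(0)>0$ or $e_i\ge1$. Then the game has exactly one equilibrium.

(b) Suppose that $(p,w^+,w^-)$ violates $(C_\ell)$. Then some game with this triple, identical players, unit endowments and a monotone return in $\mathcal R_\ell$ has at least two equilibria.

If $p(0)=0$, then $f_i(0)>0$, so (a) allows arbitrary endowments. The criterion is exact for uniqueness over all $n$ and all $\alpha_i\in(0,1]$, which is the range considered in [1]. We do not claim that it is necessary for a fixed $\alpha$.

### Consequences

Write $m_0=\min\{\eta,1/2\}$.

**Corollary 2 (no weighting).** Let $w^\pm$ be the identity, so that $\eta=Xp'/(1-p)$ is the generalized failure rate [11].

(a) $(C_0)$ holds if and only if $\eta$ is strictly increasing.

(b) Part 1 of $(C_1)$ is equivalent to $D\eta\ge m_0(1-m_0)$. Moreover, $(C_1)$ holds whenever the hazard rate $p'/(1-p)$ is nondecreasing.

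A convex $p$ has an increasing hazard rate, so this contains the theorem of [1]. It also covers hump-shaped returns and S-shaped failure laws, such as truncated normal and logistic distributions.

The Prelec [9] and Tversky–Kahneman (TK) [8] weighting functions are, respectively,
$$w(p)=e^{-\beta(-\log p)^\delta}\quad(\beta>0,\ 0<\delta\le1),\qquad
w(p)=\frac{p^\delta}{(p^\delta+(1-p)^\delta)^{1/\delta}}\quad(\tfrac12\le\delta\le1).$$

**Corollary 3 (weighting).** Suppose that $\zeta=Xp'/p$ is nondecreasing. This holds for $p=X^\gamma$ and for polynomials with nonnegative coefficients.

(a) If each of $w^+$ and $w^-$ is a Prelec or TK function, then $(C_0)$ holds.

(b) If $w^\pm$ are TK functions with $0.6\le\delta^+\le\delta^-\le1$, and $\zeta\ge2$, then $(C_1)$ holds.

(c) Let $p=X^\gamma$, and let both weights be Karmarkar's function $p^\delta/(p^\delta+(1-p)^\delta)$ with $0<\delta\le1$ [10]. Then $(C_1)$ holds if and only if $\gamma\delta\ge1$.

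**Theorem 4 (nonexistence).** Suppose that $p(0)=0$ and $V(X)/X\to\infty$ as $X\downarrow0$. For every $\alpha\in(0,1]$, there is a two-player game with these weights, exponent $\alpha$, unit endowments and a common increasing affine return that has no equilibrium.

For example, take the estimates $\delta^+=0.61$ and $\delta^-=0.69$ of [8], and let $p=X^\gamma$. Nonincreasing concave returns always give a unique equilibrium. Arbitrary concave returns do so when $\gamma\ge2$, whereas for $\gamma=1$ there may be no equilibrium. For Prelec weights with $\delta^-<1$, Theorem 4 applies for every $\gamma$.

### Several resources

In the multi-resource game, player $i$ chooses $x_{ij}\ge0$ with $\sum_jx_{ij}\le e_i$. Her payoff is $\sum_jx_{ij}^{\alpha_i}f_{ij}(X_j)$, where $X_j=\sum_ix_{ij}$.

**Theorem 5.** Suppose that each $f_{ij}$ is continuous, positive on $[0,\omega_{ij})$ and negative on $(\omega_{ij},\infty)$, for some $\omega_{ij}>0$. Suppose also that on $(0,\omega_{ij})$ it is $C^1$ and log-concave, with $f_{ij}'<0$. Then the game has exactly one equilibrium. This is also the only generalized Nash equilibrium for the constraints $x_{ij}\le(\omega_{ij}-\sum_{l\ne i}x_{lj})_+$ used in [3].

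Assumption 2 of [3] implies these hypotheses. Hence Conjecture 1 of [3] holds, with a single equilibrium, for all numbers of players and resources.

### Fragility under competition

**Theorem 6.** Consider identical players with unit endowments, no weighting, $R\in\mathcal R_0$ and $f(0)>0$. Let $p$ be convex on $[0,1]$ with $Xp'\le\gamma p$, where $\gamma\ge1$. Let $\xi\in(0,1)$ solve
$$\frac{\xi}{1-\xi}+\frac{\gamma\xi^\gamma}{1-\xi^\gamma}=\alpha .$$
Then $p(X_n)/p(X_1)<\xi^{-\gamma}$. For every $\alpha$, $k$ and $\gamma$, this constant is the supremum over $n$ and $R$ when $p=X^\gamma$. Moreover, $\xi^{-\gamma}<(1+2/\alpha)^\gamma$ for $\gamma>1$, and $\xi^{-\gamma}\sim(1+1/\alpha)^\gamma$ as $\gamma\to\infty$.

## 3. Proof of Theorem 1

For an effective return $f$, let $P=\{X\in(0,1):f(X)>0\}$, and let $\varepsilon=-Df/f$ on $P$.

**Lemma 7.** Suppose that, for every $i$:

* $P_i$ is an interval, possibly empty;
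* if $X<Y$ lie in $P_i$ and $\varepsilon_i(X)>0$, then $\varepsilon_i(Y)>\varepsilon_i(X)$;
* $f_i(0)>0$ or $e_i\ge1$.

Then there is exactly one equilibrium.

*Proof.* Players with $P_i=\emptyset$ always invest $0$. Remove them, and assume that some player remains. Write $P_i=(l_i,u_i)$.

We have $f_i(u_i)=0$, so $\log f_i\to-\infty$ at $u_i$ and $\varepsilon_i$ is unbounded above there. Hence $\{\varepsilon_i>0\}=(c_i,u_i)$ for some $c_i$, and on this interval $\varepsilon_i$ increases strictly to $\infty$.

We also have $\varepsilon_i(c_i+)=0$. If $c_i>l_i$, this follows from continuity. If $c_i=l_i$, then $f_i$ decreases on $P_i$, which forces $l_i=0$. A positive limit of $\varepsilon_i$ at $0$ would then make $f_i$ unbounded.

Define
$$s_i(X)=\begin{cases}e_i/X,&0<X\le c_i,\\ \min\{e_i/X,\ \alpha_i/\varepsilon_i(X)\},&c_i<X<u_i,\\ 0,&X\ge u_i.\end{cases}$$
This function is continuous, strictly decreasing while positive, and greater than $1$ near $0$.

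Let the other players invest $y$ in total. Let $x$ be a best reply, which exists by compactness, and put $X=x+y$. If $y\ge u_i$, then $x=0$. If $y<u_i$, a positive payoff is attainable, because $l_i=0$ or $e_i\ge1$. In that case $x>0$, $X\in P_i$, and
$$\alpha_i/x-\varepsilon_i(X)/X\ge0,\qquad\text{with equality unless }x=e_i .$$
In both cases $X>0$ and
$$1-y/X=s_i(X).\tag{1}$$
Equation (1) has at most one solution $X>0$. For $y>0$ its left side is strictly increasing, and for $y=0$ it reads $s_i(X)=1$. So (1) characterizes the best reply.

Equilibria are therefore exactly the profiles $x_i=Xs_i(X)$ with $\sum_is_i(X)=1$. The sum is continuous, strictly decreasing while positive, greater than $1$ near $0$, and zero at $1$. It takes the value $1$ exactly once. ∎

The next lemma explains the quantities $N_\ell$.

**Lemma 8.** Fix $X\in(0,1)$. Consider all $R\in\mathcal R_\ell$ and $k\ge0$ for which $f(X)>0$ and $\varepsilon(X)>0$. At $X$ we have
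$$D\varepsilon\ge D\eta-N_\ell,$$
with equality only if $R''(X)=0$ and $R'(X)\ge0$. The infimum of $D\varepsilon(X)$ over such pairs with $R$ a test return equals $D\eta-N_\ell$.

*Proof.* Write $f=WH$ with $H=R-k\Omega$, and put $g=DH/H$. Then $\varepsilon=\eta-g$. At the point $X$ set
$$t=\frac{k\Omega}{H},\qquad \rho=\frac{DR}{H},\qquad \omega=\frac{D\Omega}{\Omega},\qquad \kappa=\frac{D^2\Omega}{\Omega}.$$
Then $g=\rho-t\omega$. Since $D^2R=DR+X^2R''$,
$$Dg=Q(t,\rho)+\frac{X^2R''}{H},\qquad Q(t,\rho)=\rho-t\kappa-(\rho-t\omega)^2 .$$
Concavity gives $DR\le R-R(0)<R$. So $(t,\rho)$ satisfies
$$t\ge0,\qquad \rho<1+t,\qquad \rho-t\omega<\eta,\tag{2}$$
and also $\rho\le0$ when $\ell=0$.

Conversely, every such pair with $\rho\ge0$ comes from a test return: take $a=1+t-\rho$, $b=\rho/X$ and $k=t/\Omega(X)$. If $\rho<0$, then $(t,0)$ also satisfies (2), and $Q(t,\rho)<Q(t,0)$. It therefore remains to show that $\sup Q=N_\ell$.

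For $\ell=0$, we have $\sup Q=\sup_{t\ge0}(-t\kappa-t^2\omega^2)=N_0$.

For $\ell=1$, use the coordinates $(t,g)$. Then
$$Q=g(1-g)+t(\omega-\kappa),\qquad\text{subject to}\quad t\ge0,\quad g<\eta,\quad t(\omega-1)<1-g .$$
Here $\omega-\kappa=-X^2\Omega''/\Omega$ and $\omega-1=(X\Omega'-\Omega)/\Omega$. There are three cases.

* If $\Omega''\ge0$, then $Q\le g(1-g)\le m_0(1-m_0)$. This value is approached with $t=0$ and $g\uparrow m_0$.
* If $\Omega''<0$ and $\omega\le1$, then taking $g=0$ and $t\to\infty$ gives $\sup Q=\infty$.
* If $\Omega''<0$ and $\omega>1$, then $g<1$, and the supremum over $t$ is $(1-g)(g+\sigma)$. This concave quadratic has its vertex at $(1-\sigma)/2<1$. Its supremum over $g<\min\{\eta,1\}$ is $(1-m)(m+\sigma)$.

In each case $\sup Q=N_1$. ∎

**Proof of Theorem 1(a).** We check the hypotheses of Lemma 7 for each player, omitting the index.

*The set $P$ is an interval.* For $\ell=0$ this holds because $f$ is decreasing. For $\ell=1$, put $\phi=X\Omega'-\Omega$. Since $N_1$ is finite, $\phi'=X\Omega''\ge0$ wherever $\phi\le0$. So $\phi$ cannot pass from a nonnegative value to a negative one. There is therefore $z\in[0,1]$ with $\phi<0$ on $(0,z)$ and $\phi\ge0$ on $(z,1)$.

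On $(0,z)$, the function $\Omega$ is convex, so $H=R-k\Omega$ is concave. On $(z,1)$, the function $H/X=R/X-k\Omega/X$ is decreasing. Hence $P=\{H>0\}$ is an interval.

*The elasticity is strictly increasing once positive.* By Lemma 8, $D\varepsilon\ge0$ wherever $\varepsilon>0$. So once $\varepsilon$ is positive, it is nondecreasing on the rest of $P$. Suppose that it equals a constant $c>0$ on an open interval. Then equality holds in Lemma 8 there, so $R=a+bX$ on that interval with $b\ge0$. Concavity gives $a\ge R(0)>0$, and $b=0$ if $\ell=0$. Also, $f$ is a positive multiple of $X^{-c}$ on the interval. After rescaling $(a,b,k)$, this contradicts part 2 of $(C_\ell)$. ∎

**Proof of Theorem 1(b).** There are a test return $R=a+bX$, a number $k\ge0$ and a point $X_0$ such that
$$f(X_0)>0,\qquad c:=\varepsilon(X_0)>0,\qquad \varepsilon\le c\ \text{ just to the right of }X_0 .$$
This follows from Lemma 8 if part 1 of $(C_\ell)$ fails, and is immediate if part 2 fails.

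We first make $f$ decreasing beyond $X_0$. The function $bW+R(X_0)W'-kV'$ is negative at $X_0$, and hence on some interval $[X_0,X_0+2d]\subset(0,1)$. Lower the slope of $R$ smoothly and monotonically from $b$ to $0$ on $[X_0+d,X_0+2d]$, and keep $R$ constant afterwards. The new return is monotone, lies in $\mathcal R_\ell$, and gives $f'<0$ on $[X_0,1)$.

The elasticity $\varepsilon$ is unbounded above near the first zero of $f$ after $X_0$. So there is $Y_0>X_0$ with $f(Y_0)>0$ and $\varepsilon(Y_0)=c$.

Take $n$ identical players with $\alpha=c/n$, and let $Z\in\{X_0,Y_0\}$. We show that $x_i=Z/n$ is an equilibrium for all large $n$.

Put $h=-f'/f$ and $y=Z-Z/n$. Choose an interval $[Z-d',Z+d']\subset(0,1)$ on which $f>0$, $h\ge h_0>0$ and $|h'|\le h_1$. For large $n$ it contains $y$. A reply $x\in[0,1]$ with $x+y\ge Z+d'$ earns at most $f(Z+d')<f(Z)$. The reply $Z/n$ earns $(Z/n)^{c/n}f(Z)$, which tends to $f(Z)$.

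So for large $n$, every best reply has $x>0$ and $x+y<Z+d'$, and satisfies
$$x\,h(x+y)=c/n .$$
This forces $x\le c/(nh_0)$. On that range the left side has derivative at least $h_0-ch_1/(nh_0)$, which is positive for large $n$. Since $Z/n$ solves the equation, it is the unique best reply. Thus $X_0$ and $Y_0$ are both equilibrium totals. ∎

## 4. Proof of Theorem 4

As in Cournot examples of nonexistence [13], the obstruction is an upward jump in a best reply.

Choose $k_0>0$ so that $B=2^{-\alpha}\big(W(\tfrac12)/2-k_0V(\tfrac12)\big)>0$. Choose $z\in(0,\tfrac12)$ with $2z<B$ and $k_0V(z)>2z$. Let
$$R=z+X,\qquad F_k(X)=X^\alpha(RW-kV)\quad\text{on }[0,1].$$
Since $p(0)=0$, each $F_k$ has a positive maximum. For $k\ge k_0$ we have $F_k(z)<0$. On $[0,z]$ we have $F_{k_0}\le2z<B<F_{k_0}(\tfrac12)$.

Let $K=\max_{[z,1]}RW/V$. Then $K>k_0$, and the maximum is attained at some $X_K>z$. Consider the set of $k\ge k_0$ for which $F_k$ has a global maximizer in $[z,1]$. It is closed, contains $k_0$, and contains no $k\ge K$. Let $k^*<K$ be its largest element. Let $\mu=\max F_{k^*}$, attained at some $Y>z$.

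Give player 2 the loss aversion index
$$k_2=k^*+\frac{\mu}{z^\alpha V(z)} .$$
Since $\mu\ge F_{k^*}(X_K)=(K-k^*)X_K^\alpha V(X_K)$, we have $k_2>K$. Thus $f_2<0$ on $[z,\infty)$.

Suppose that equilibria exist along a sequence $k_1\downarrow k^*$ with $k_1>k^*$. Each has total less than $z$. Otherwise $x_2=0$, and $x_1\ge z$ would maximize $F_{k_1}$, contrary to the choice of $k^*$. A subsequential limit $(x_1,x_2)$ satisfies the Nash inequalities for $k_1=k^*$, and has total $X\le z$.

If $x_2>0$, player 1 earns
$$(1-x_2/X)^\alpha F_{k^*}(X)\le(1-x_2/X)^\alpha\mu<(1-x_2/Y)^\alpha\mu .$$
The last quantity is her payoff from investing $Y-x_2$, a contradiction.

If $x_2=0$, then $x_1<z$ maximizes $F_{k^*}$. Hence
$$F_{k_2}(x_1)=\mu-(k_2-k^*)x_1^\alpha V(x_1)>0 .$$
So player 2 gains from a small investment, again a contradiction.

There is therefore no equilibrium when $k_1>k^*$ is close enough to $k^*$. ∎

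## 5. Proofs of the corollaries

Put $\nu=DV/V>0$ and $J=D^2V/DV$. Differentiating $\Omega=V/W$ gives
$$\frac{D^2\Omega}{\Omega}=\nu(J+2\eta)+D\eta+\eta^2,\qquad
\frac{X^2\Omega''}{\Omega}=\nu(J+2\eta-1)+D\eta+\eta^2-\eta .$$
Since $m_0(1-m_0)\ge\eta(1-\eta)$, we obtain two sufficient tests:
$$D\eta>0\ \text{ and }\ J\ge0\quad\Longrightarrow\quad(C_0),\tag{3}$$
$$D\eta>m_0(1-m_0)\ \text{ and }\ J+2\eta\ge1\quad\Longrightarrow\quad(C_1).\tag{4}$$

### Proof of Corollary 2

Here $\Omega=1/W-1$, so
$$D^2\Omega=(D\eta+\eta^2)/W,\qquad X^2\Omega''=(D\eta+\eta^2-\eta)/W .$$

(a) Part 1 of $(C_0)$ is equivalent to $D\eta\ge0$. If $aW-kV=X^{-c}$ on an interval, then $\eta=c/(1+kX^c)$ there, so $\eta$ is not strictly increasing. Conversely, if $\eta$ is constant on an interval, then part 2 fails with $k=0$.

(b) We always have $N_1\ge m_0(1-m_0)$, by taking $t=0$ in the proof of Lemma 8. Conversely, $D\eta\ge m_0(1-m_0)$ implies $\Omega''\ge0$, and then $N_1=m_0(1-m_0)$. A nondecreasing hazard rate gives $D\eta\ge\eta>m_0(1-m_0)$. ∎

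### Proof of Corollary 3

Regard $W$ and $V$ as functions of $p$. Put
$$E=p\,\frac{d}{dp},\qquad \hat\eta=-\frac{EW}{W},\qquad \hat J=\frac{E^2V}{EV}.$$
Since $D=\zeta E$ and $\zeta$ is nondecreasing,
$$\eta=\zeta\hat\eta,\qquad D\eta\ge\zeta^2E\hat\eta,\qquad J\ge\zeta\hat J.\tag{5}$$

**Part (a).** By (3) and (5), it suffices to prove $E\hat\eta>0$, which involves only $w^+$, and $\hat J\ge0$, which involves only $w^-$.

*Prelec weights.* The function $-\beta(-\log p)^\delta$ is convex in $\log p$. So is its exponential $V$, which gives $\hat J\ge0$.

Next, $\Lambda=-\log(1-p)=\sum_{l\ge1}p^l/l$ is increasing and log-convex in $\log p$. Therefore
$$E\hat\eta=\beta E^2(\Lambda^\delta)=\beta\Lambda^\delta\big[\delta E^2\log\Lambda+\delta^2(E\log\Lambda)^2\big]>0 .$$

*TK weights.* With $\delta$ the parameter of the weight under consideration, put
$$t=\frac p{1-p},\qquad s=t^\delta,\qquad \lambda=\frac{s-t}{1+s}.$$
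Using $Et=t(1+t)$, we get
$$\frac{EV}{V}=\delta-\lambda,\qquad \hat\eta=\delta t+\lambda,\qquad E\lambda=(1-\lambda)\big(\delta\lambda-(1-\delta)t\big).$$
For $t\le1$ we have $0\le\lambda\le\sqrt t-t\le\frac14$. For $t\ge1$ we have $0\le-\lambda\le(t-1)/2$.

For the loss weight,
$$(\delta-\lambda)\hat J=(\delta-\lambda)^2-E\lambda=(\delta-\lambda)(\delta-2\lambda)+(1-\delta)\frac{t-s^2+3st+st^2}{(1+s)^2}.$$
The last numerator is positive, because $s^2\le t$ for $t\le1$ and $s\le t$ for $t\ge1$. Hence
$$\hat J\ge\delta-2\lambda\ge0.\tag{6}$$

For the gain weight, $E\hat\eta=\delta t(1+t)+E\lambda$. The bounds on $\lambda$ give
$$E\hat\eta>\begin{cases}(2\delta-1)t+\frac34\delta\lambda,&t\le1,\\ (\delta-\frac12)t(1+t)\ge(2\delta-1)t,&t\ge1.\end{cases}\tag{7}$$
In the second case we used $1-\lambda\le(1+t)/2$ and $0\le(1-\delta)t-\delta\lambda<t$. Thus $E\hat\eta>0$.

**Part (b).** We verify (4). Write $\lambda^\pm$ for the value of $\lambda$ with parameter $\delta^\pm$. For $t\ge1$ we have $\lambda^-\le0$. For $t\le1$, the inequality $\delta^+\le\delta^-$ gives $\lambda^-\le\lambda^+\le\hat\eta$. By (6), $\hat J+2\hat\eta\ge\delta^-\ge0.6$ in both cases. So $J+2\eta\ge1$ by (5).

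Now let $\delta=\delta^+\ge0.6$. Inequality (7) gives $E\hat\eta\ge\hat\eta/3$. We claim also that
$$E\hat\eta+\hat\eta^2>\hat\eta/2.\tag{8}$$
This is immediate if $\hat\eta>1/6$, so suppose $\hat\eta\le1/6$. Since $\hat\eta$ is increasing and equals $\delta$ at $t=1$, we have $t<1$. Then $\delta t\le1/6$, so $t<1/3$ and $s<0.6$.

Put $\theta=1-\delta\le0.4$. Expanding gives
$$E\hat\eta+\hat\eta^2=\big(\delta+(1+\delta)t\big)\hat\eta+\theta\lambda^2-\theta^2t .$$
So (8) follows from $(1+16t)\hat\eta/t>4\theta$. This is clear if $\theta=0$. For $\theta>0$, use
$$\frac{\hat\eta}{t}=\delta+\frac{t^{-\theta}-1}{1+s}\ge\delta+\frac{\theta\log(1/t)}{1.6},\qquad \delta\ge1.5\,\theta,$$
together with $\log(1/t)\ge1+\log32-32t>4-32t$. These yield
$$(1+16t)\frac{\hat\eta}{t}\ge\theta\left(1.5+24t+\frac{\log(1/t)}{1.6}\right)>4\theta ,$$
which proves (8).

By (5) and $\zeta\ge2$, we now have $D\eta>\eta-\eta^2$ and $D\eta\ge2\eta/3$. The first inequality gives $D\eta>m_0(1-m_0)$ when $\eta\le\frac12$. The second gives it when $\eta\ge\frac12$.

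**Part (c).** If $\gamma\delta<1$, then $V/X\to\infty$, so $(C_1)$ fails by Theorems 4 and 1(a).

Let $\gamma\delta\ge1$. Then $\Omega=X^{\gamma\delta}(1-X^\gamma)^{-\delta}$ is a series in powers $X^r$, $r\ge1$, with nonnegative coefficients. So it is convex, and $N_1=m_0(1-m_0)$. Also
$$\eta=\frac{\gamma\delta V}{1-p},\qquad \frac{D\eta}{\eta}=\frac{\gamma\big(\delta(1-V)+p\big)}{1-p}.$$
Thus $D\eta/\eta+\eta=\gamma(\delta+p)/(1-p)>1$. Since $V\le\max\{p,\frac12\}$, we also have $D\eta/\eta>\frac12$. Together these give $D\eta>m_0(1-m_0)$. ∎

## 6. Proof of Theorem 5

On $(0,\omega_{ij})$, the function $h_{ij}=-f_{ij}'/f_{ij}$ is positive and nondecreasing. The marginal payoff at own investment $x>0$ and total $X$ is
$$M_{ij}(x,X)=x^{\alpha_i-1}f_{ij}(X)\big(\alpha_i-xh_{ij}(X)\big).\tag{9}$$

**Existence.** Fix player $i$ and the other players' totals $y_j$. Put $U_j(x)=x^{\alpha_i}f_{ij}(x+y_j)$.

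If $y_j\ge\omega_{ij}$, set $z_j=0$. Otherwise $U_j$ is positive on $(0,\omega_{ij}-y_j)$ and vanishes at both ends. Along $X=x+y_j$, the last factor of (9) is strictly decreasing, so it has a unique zero $z_j$ in this interval. By (9), $U_j'$ is strictly decreasing on $(0,z_j]$.

In both cases $U_j(x)<U_j(z_j)$ for $x>z_j$. Reducing an investment is always feasible, so every best reply lies in $\prod_j[0,z_j]$. The payoff is strictly concave on this box, so the best reply is unique. It is continuous by the maximum theorem, and Brouwer's theorem gives an equilibrium.

The best reply always satisfies the constraints of [3]. Hence generalized and ordinary equilibria coincide.

**Uniqueness.** At an equilibrium, first-order optimality gives each player a multiplier $\mu_i\ge0$ with the following properties:

* If $\mu_i>0$, her budget is exhausted.
* If $x_{ij}>0$, then $X_j<\omega_{ij}$ and $M_{ij}(x_{ij},X_j)=\mu_i$.
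* If $x_{ij}=0$ and $X_j<\omega_{ij}$, then $\alpha_i=1$ and $f_{ij}(X_j)\le\mu_i$. (For $\alpha_i<1$, the marginal payoff at $0$ would be infinite.)

For any two equilibria $(x,\mu)$ and $(\hat x,\hat\mu)$, we claim that
$$\hat X_j\ge X_j\ \text{ and }\ \hat\mu_i\ge\mu_i\quad\Longrightarrow\quad\hat x_{ij}\le x_{ij}.\tag{10}$$
Suppose instead that $\hat x_{ij}>x_{ij}$. Then $X_j\le\hat X_j<\omega_{ij}$ and $M_{ij}(\hat x_{ij},\hat X_j)=\hat\mu_i\ge0$. If $x_{ij}>0$, comparing the three factors of (9) gives $\mu_i>\hat\mu_i$. If $x_{ij}=0$, then $\alpha_i=1$ and $\mu_i\ge f_{ij}(X_j)>\hat\mu_i$. Both conclusions contradict $\hat\mu_i\ge\mu_i$.

Let $S=\{j:\hat X_j>X_j\}$. We show that every player satisfies
$$\sum_{j\in S}\hat x_{ij}\le\sum_{j\in S}x_{ij}.\tag{11}$$
If $\hat\mu_i\ge\mu_i$, this follows from (10). If $\hat\mu_i<\mu_i$, then $\sum_jx_{ij}=e_i\ge\sum_j\hat x_{ij}$. Also $\hat x_{ij}\ge x_{ij}$ for $j\notin S$, by (10) with the roles reversed. Subtracting gives (11).

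Summing (11) over $i$ shows that $S$ is empty. By symmetry, $\hat X_j=X_j$ for all $j$.

Finally, fix $i$. If $\hat\mu_i=\mu_i$, then (10) in both directions gives $\hat x_i=x_i$. If, say, $\hat\mu_i<\mu_i$, then $\hat x_i\ge x_i$ coordinatewise and $x_i$ exhausts the budget. So again $\hat x_i=x_i$. ∎

## 7. Proof of Theorem 6

**Upper bound.** Let $x=X_1$ and $y=X_n$, and assume $y>x$, since otherwise there is nothing to prove. Put $u=(p(x)/p(y))^{1/\gamma}<1$. Integrating $Xp'/p\le\gamma$ gives $x/y\le u$.

Write $\Delta p=p(y)-p(x)>0$ and $\Delta R=R(x)-R(y)$. By concavity, $\Delta R\ge-R'(x)(y-x)\ge0$. Since $f(y)>0$,
$$\begin{aligned}f(x)>f(x)-f(y)&=(1-p(x))\Delta R+(R(y)+k)\Delta p\\&=(1-p(y))\Delta R+(R(x)+k)\Delta p .\end{aligned}$$
Hence $f(x)>-R'(x)(1-p(x))(y-x)$ and $f(x)>(R(x)+k)\Delta p$. The single player's first-order condition now gives
$$\alpha=\frac{-xR'(x)(1-p(x))+(R(x)+k)\,xp'(x)}{f(x)}
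<\frac{x}{y-x}+\frac{\gamma p(x)}{\Delta p}
\le\frac u{1-u}+\frac{\gamma u^\gamma}{1-u^\gamma}.$$
The right side is increasing in $u$. Thus $u>\xi$, which is the claimed bound.

**Sharpness.** Take $p=X^\gamma$ and $R=L(b-X)$ with $b>1$. By the proof of Lemma 7, $X_n$ is the unique solution of $\varepsilon(X)=n\alpha$. As $L\to\infty$, the elasticity $\varepsilon$ converges locally uniformly on $(0,1)$ to
$$\frac X{b-X}+\frac{\gamma X^\gamma}{1-X^\gamma}.$$
This function increases strictly from $0$ to $\infty$, so the roots converge too. Now let $n\to\infty$ and $b\downarrow1$. Then $X_n\to1$ and $X_1\to\xi$, so the ratio tends to $\xi^{-\gamma}$.

**Size of the constant.** Put $r=\gamma\xi^\gamma/(1-\xi^\gamma)$. For $\gamma>1$, Bernoulli's inequality $\xi^{-\gamma}-1>\gamma(\xi^{-1}-1)$ gives $r<\xi/(1-\xi)$. Hence $\alpha<2\xi/(1-\xi)$, that is, $1/\xi<1+2/\alpha$.

Since $\alpha\le1$, we have $\xi<\frac12$, so $r\le\gamma/(2^\gamma-1)$ and $\gamma r\to0$ as $\gamma\to\infty$. Therefore
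$$\xi^{-\gamma}=\left(1+\frac1{\alpha-r}\right)^\gamma\sim\left(1+\frac1\alpha\right)^\gamma .\qquad∎$$
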